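\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, amsfonts}

\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Rep{\mathop{\rm Rep}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Inn{\mathop{\rm Inn}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\Ast{\mathop{*}}
\def\g{{\mathcal G}raphs}
\def\groups{{\mathcal G}roups}
\def\rep{{\mathcal R}ep}
\def\sets{{\mathcal S}ets}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\Z{{\mathbb Z}}
\def\intertitle#1{\par\medskip{\em\noindent #1}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Full embeddings into groups up to conjugation]{Full embeddings of categories with zero morphisms into the category of groups up to conjugation}
\author{Claude}
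\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rep$ be the category of groups and conjugacy classes of homomorphisms. We prove that every full subcategory of the category of graphs which has zero morphisms embeds fully into $\rep$. This covers all small and all accessible categories with zero morphisms. The groups we use are torsion-free and have $2$-dimensional classifying spaces. In particular, a monoid has the form $\End(G)/\Inn(G)$ if and only if it has a zero. If the monoid is countable then $G$ may be chosen finitely generated, and if it is finite then $G$ may be chosen to be the fundamental group of a finite aspherical $2$-complex.

We then determine the full subcategories of $\rep$. If the measurable cardinals are bounded above, they are, up to equivalence, exactly the concretizable categories with zero morphisms. Conversely, this description implies that the measurable cardinals are bounded above.

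\smallskip
\noindent{\it MSC:} 18B15; 20F06; 20J15; 55P20; 03E55
\end{abstract}

\maketitle

\section{Introduction}

Prze\'zdziecki \cite{przezdziecki} constructed a functor $P$ from graphs to groups such that every nontrivial homomorphism $PX\to PY$ is conjugate to $Pf$ for exactly one map of graphs $f\colon X\to Y$. This is a functorial form of Matumoto's theorem \cite{matumoto} that all groups occur as outer automorphism groups. Recently Genevois and Paolini \cite{gp} found another functor with this property, defined on connected simple graphs. It preserves epimorphisms and colimits, and it extends to topological groups.

Both results concern the category $\rep$ whose objects are groups and whose morphisms are conjugacy classes of homomorphisms. In both, the trivial homomorphism stands apart: it is not induced by a map of graphs, and it is never a composition of two nontrivial homomorphisms. The full subcategories of $\rep$ obtained in this way are therefore categories of graphs with zero morphisms formally adjoined. The monoid $\{1,x,0\}$ with $x^2=0$ is already not of this kind. The same absence of zero divisors appears when Costoya, M\'endez and Viruel \cite{cmv} realize monoids by self-maps in rational homotopy theory.

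In this article we remove that restriction and determine which categories embed fully into $\rep$. The main construction is a functor $F$ from pointed sets with countably many unary operations to groups, for which
$$\Hom(S,T)\longrightarrow\Rep(FS,FT)$$
is a bijection, with no point added on the left (Theorem \ref{theorem-main}). The groups $FS$ have explicit presentations and are {\em $2$-dimensional}, by which we mean that they are fundamental groups of aspherical complexes of dimension at most $2$. The consequences are as follows.
\begin{enumerate}
\item Every full subcategory of the category of graphs which has zero morphisms embeds fully into $\rep$, with $2$-dimensional values (Theorem \ref{theorem-categories}). This applies to all small and all accessible categories with zero morphisms, for instance to the category of groups itself. It needs no set-theoretic hypothesis.
\item A monoid is isomorphic to $\End(G)/\Inn(G)$ for some group $G$ if and only if it has a zero, and for some finitely generated $G$ if and only if it is also countable. Every finite monoid with zero is the monoid of free homotopy classes of self-maps of a finite aspherical $2$-complex (Corollaries \ref{corollary-monoids} and \ref{corollary-homotopy}). The dimension $2$ is the least possible.
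\item The statement {\em a category embeds fully into $\rep$ if and only if it is concretizable and has zero morphisms} is equivalent to the statement that the measurable cardinals are bounded above (Theorem \ref{theorem-classification}).
\end{enumerate}
The main theorem of \cite{przezdziecki} is a special case of Theorem \ref{theorem-main}, now with torsion-free groups (Remark \ref{remark-graphs}). Item (2) extends, from groups to monoids, the theorem of Bumagin and Wise \cite{bw} that every countable group is the outer automorphism group of a finitely generated group.

In \cite{przezdziecki} all the groups contain one fixed finite group, which controls conjugation and normally generates them. No such subgroup is available to us, since a morphism may kill some elements of $S$ and keep others. Instead we assign two groups to each nonzero element of $S$, and we tie them together in pairs by relations which disappear when either member of the pair is killed. As in \cite{gp}, we use small cancellation over a free product to recover the factors from the quotient. Our factors are Higman groups \cite{higman}. This choice was suggested by their rigidity, proved by Martin \cite{martin}, although we do not use his results. The long words in our relations are of the kind used by Rips \cite{rips}. Item (3) relies on the embedding theorem of Hedrl\'in and Ku\v cera \cite{pt}, and its converse part adapts the ultrafilter argument of Ku\v cera and Pultr \cite{kp}.

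\section{Definitions}

Categories are locally small. Statements which quantify over large categories are understood, as in \cite{pt}, in G\"odel--Bernays set theory with global choice. A {\em full embedding} is a full and faithful functor. A category is {\em concretizable} if it admits a faithful functor to $\sets$. It {\em has zero morphisms} if each $\Hom(X,Y)$ contains an element $0$ such that every composition with $0$ is $0$. Such a family of elements is unique.

We write $\Rep(G,H)$ for the set of orbits of $H$ acting on $\Hom(G,H)$ by conjugation. These are the morphism sets of $\rep$, and $\Rep(G,G)$ is the monoid $\End(G)/\Inn(G)$. The trivial homomorphisms are the zero morphisms of $\rep$. Sending $G$ to $K(G,1)$ gives a full embedding of $\rep$ into the unpointed homotopy category $Ho$.

A {\em graph} is a set with a binary relation, and $\g$ is the category of graphs and relation preserving maps. For a graph $X$ let $X^\bullet$ be the disjoint union of its vertices and its edges, and let $\iota e$ and $\tau e$ be the initial and the terminal vertex of an edge $e$. Maps of graphs $X\to Y$ are the same as functions $X^\bullet\to Y^\bullet$ which take vertices to vertices and edges to edges, and commute with $\iota$ and $\tau$.

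Let $\Omega$ be a set. An {\em $\Omega$-algebra} is a set $S$ with a base point $0$ and, for each $u\in\Omega$, a function $u\colon S\to S$ such that $u0=0$. Morphisms preserve $0$ and commute with all $u\in\Omega$. The resulting category $\A_\Omega$ has zero morphisms.

\section{Small cancellation theory}\label{section-sc}

This section contains the facts about quotients of free products that we need. We follow \cite[Chapter V, \S9]{ls}.

Let $L=\Ast_{v\in V}L_v$, where each $L_v$ is the fundamental group of a finite aspherical $2$-complex $K_v$. A {\em word} is a normal form in $L$, and $|w|$ is its number of syllables. Let $R$ be a set of words, each of which has its first and last syllables in different factors. A {\em reading} of a word $w$ consists of an $r\in R$, a sign, and a position in the cyclic word $r^{\pm1}$ from which $w$ is spelled, syllable for syllable. We assume the following.
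\begin{itemize}
\item[C1] $|r|\geq200$ for every $r\in R$.
\item[C2] A word of $17$ syllables has at most one reading.
\item[C3] No cyclic word $r\in R$ has three consecutive syllables $y,z,y^{-1}$.
\end{itemize}
Let $G$ be the quotient of $L$ by the normal closure of $R$.

\begin{lemma}\label{lemma-greendlinger}
A nonempty word which is trivial in $G$ has a subword which is also a subword of a cyclic word $r^{\pm1}$, $r\in R$, and has more than $\frac23|r|$ syllables.
\end{lemma}

\begin{proof}
The symmetrization $R^*$ of $R$ consists of the cyclic permutations of the words $r^{\pm1}$, possibly with one syllable split between the two ends. Suppose that two members of $R^*$ begin, in semi-reduced form, with the same word of at least $19$ syllables. By C2, applied to the inner syllables of this word, they come from the same $r$, sign and position. They also have the same first syllable, so they are equal. Thus pieces have at most $18$ syllables, and $R^*$ satisfies $C'(1/10)$.

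Greendlinger's lemma \cite[Chapter V, Theorem 9.3]{ls} says that under $C'(\lambda)$, $\lambda\leq1/6$, a nonempty word which is trivial in $G$ contains more than the fraction $1-3\lambda$ of a member of $R^*$. After discarding two end syllables we are left with more than $\frac7{10}|r|-2>\frac23|r|$ syllables.
\end{proof}

In particular, nonempty words of at most $100$ syllables are nontrivial in $G$. Hence the $L_v$ are subgroups of $G$, and any two of them intersect trivially.

\begin{lemma}\label{lemma-free}
Let $v,w\in V$ and $g\in G$.
\begin{itemize}
\item[(a)] If $g\notin L_vL_w$ then $L_v$ and $gL_wg^{-1}$ generate their free product.
\item[(b)] If $L_v\cap gL_wg^{-1}\neq1$ then $v=w$ and $g\in L_v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may replace $g$ by a shortest word $\gamma$ representing an element of $L_vgL_w$. Then $\gamma$ is nonempty, its first syllable is not in $L_v$, its last syllable is not in $L_w$, and it does not contain more than half of any cyclic word $r^{\pm1}$. It suffices to show that
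$$y_1\,\gamma\,z_1\,\gamma^{-1}\,y_2\,\gamma\,z_2\,\gamma^{-1}\cdots y_n\,\gamma\,z_n\,\gamma^{-1}$$
is nontrivial in $G$ whenever $n\geq 1$ and all $y_i\in L_v$, $z_i\in L_w$ are nontrivial. This expression is a normal form. If it is trivial in $G$, consider the subword given by Lemma \ref{lemma-greendlinger}. The two neighbours of each $z_i$, and of each $y_i$ with $i>1$, are mutually inverse. By C3, no $y_i$ or $z_i$ is an inner syllable of the subword. Its inner syllables therefore lie in one copy of $\gamma^{\pm1}$. There are more than $\frac23|r|-2>\frac12|r|$ of them, a contradiction.

(b) By (a) we have $g\in L_vL_w$. Then $L_v\cap L_w\neq1$, so $v=w$ and $g\in L_v$.
\end{proof}

Let $K$ be the complex consisting of a base point, the complexes $K_v$, an edge from the base point to each $K_v$, and one $2$-cell for each $r\in R$. For each syllable of $r$ in turn, the boundary of this cell runs along the edge to the appropriate $K_v$, follows a loop representing the syllable, and returns. We have $\pi_1K=G$.

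\begin{lemma}\label{lemma-aspherical}
The $2$-complex $K$ is aspherical. In particular $G$ is torsion-free.
\end{lemma}

\begin{proof}
Since $L_v$ embeds in $G$, the components of the preimage of $K_v$ in the universal cover $\widetilde K$ are contractible. Collapsing each of them to a point, we obtain a $2$-complex $Z\simeq\widetilde K$. Its vertices are the elements $g\in G$ and the cosets $gL_v$, and $g$ is joined by an edge to each $gL_v$. For each $g\in G$ and $r=r_1r_2\cdots\in R$, with $r_i\in L_{v_i}$, it has one $2$-cell, attached along the path
$$g,\quad gL_{v_1},\quad gr_1,\quad gr_1L_{v_2},\quad gr_1r_2,\quad\ldots$$
This closed path has no backtracking and has at least $400$ edges.

A subpath $h,\ hL_v,\ h'$ determines the syllable $h^{-1}h'\in L_v$. Hence a subpath with $35$ edges determines $17$ consecutive syllables. By C2 it determines $r$, the direction and the position, and then it determines $g$. Thus a path which lifts in two different ways to boundaries of $2$-cells has at most $34$ edges.

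Suppose that $Z$ admits a reduced spherical diagram. After erasing the vertices of valence $2$, every face has more than six sides, which contradicts Euler's formula. A $2$-complex with no reduced spherical diagrams is aspherical \cite[\S3]{gersten}. So $Z$, and hence $K$, is aspherical.
\end{proof}

\begin{lemma}\label{lemma-parabolic}
If $z\in G$ is conjugate to $z^m$ for some $m\geq2$, then $z$ is conjugate to an element of some $L_v$.
\end{lemma}

\begin{proof}
We may assume that $z\neq1$, so $z$ has infinite order. An equation $yzy^{-1}=z^m$ involves finitely many factors and follows from finitely many relators. It therefore lifts to a quotient $G_0$ of a free product of finitely many $L_v$ by finitely many members of $R$. The lift of $z$ has infinite order. As a $C'(1/6)$ quotient, $G_0$ is hyperbolic relative to its factors \cite[\S1.1, Example (II)]{osin}. By \cite[Corollary 1.15]{osin}, if an element of infinite order in a relatively hyperbolic group is not conjugate into a peripheral subgroup, then its $k$-th and $l$-th powers are conjugate only for $k=\pm l$. So the lift of $z$ is conjugate into a factor, and so is $z$.
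\end{proof}

\section{Construction of the functor $F$}\label{section-construction}

\intertitle{The factors}

For $m\geq2$ consider the Higman group
$$H_m=\langle x_0,x_1,x_2,x_3\mid x_jx_{j+1}x_j^{-1}=x_{j+1}^m,\ j\in\Z/4\rangle.$$

\begin{lemma}\label{lemma-higman}
{\rm(a)} The presentation complex of $H_m$ is aspherical, the $x_j$ have infinite order, and the centre of $H_m$ is trivial.

{\rm(b)} If $p$ is a prime not dividing $m$, then no nontrivial element of $H_m$ is conjugate to its $p$-th power.
\end{lemma}

\begin{proof}
(a) This is standard. Let
$$D_j=\langle x_j,x_{j+1}\mid x_jx_{j+1}x_j^{-1}=x_{j+1}^m\rangle\cong\Z[1/m]\rtimes\Z,$$
and let $E=D_0*_{\langle x_1\rangle}D_1$ and $E'=D_2*_{\langle x_3\rangle}D_3$. In $D_j$ we have $\langle x_j\rangle\cap\langle x_{j+1}\rangle=1$. Hence $x_0$ and $x_2$ freely generate a proper subgroup $N$ of $E$, and likewise of $E'$, and $H_m=E*_NE'$. The centre of this amalgam lies in the centre of $N$, which is trivial. The presentation complex is obtained from the aspherical presentation complexes of the $D_j$ by successive gluings along $\pi_1$-injective graphs, so it is aspherical.

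(b) By a {\em valuation} on a torsion-free group we mean an integer valued function $\nu$ on its nontrivial elements which is constant on conjugacy classes and satisfies $\nu(z^p)=\nu(z)+1$. It is enough to find one on $H_m$. Let $\nu_p$ be the $p$-adic valuation. On $D_j$ put $\nu(q,k)=\nu_p(k)$ for $k\neq0$, and $\nu(q,0)=\nu_p(q)$. This is a valuation because $p\nmid m$, and it takes the value $\nu_p(e)$ on the $e$-th power of either generator.

Valuations on two groups which agree on a common subgroup extend to the amalgam. Indeed, consider the action on the Bass--Serre tree \cite{serre}. If $z$ fixes a vertex, compute $\nu(z)$ in the stabilizer of that vertex. The result is the same at both ends of a fixed edge, and the fixed set of $z$ is connected, so $\nu(z)$ is well defined. Otherwise let $\nu(z)$ be $\nu_p$ of the translation length of $z$.

This gives valuations on $E$ and $E'$. A nontrivial element of $N$ is conjugate in $N$ to $x_0^e$, to $x_2^e$, or to a cyclically reduced product of $\ell\geq2$ alternating powers of $x_0$ and $x_2$. Both valuations give $\nu_p(e)$ in the first two cases and $\nu_p(\ell)$ in the third. So they agree on $N$ and extend to $H_m$.
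\end{proof}

\intertitle{The presentation of $FS$}

In the rest of this section and in the next one, $\Omega$ is a fixed finite or countable set. For $k\geq1$ let
$$w_k(x,y)=x^{100k}y^{100k}\,x^{100k+1}y^{100k+1}\cdots x^{100k+99}y^{100k+99},$$
and let $n_k$ be the exponent sum of $x$ in this word. Fix pairwise distinct positive integers $k_0$, $k(j)$ and $k(u,j,i)$, where $j\in\Z/4$, $u\in\Omega$ and $i\in\{1,2\}$.

For an $\Omega$-algebra $S$ let $FS$ be the group with generators $a_{j,s}$ and $b_{j,s}$, for $j\in\Z/4$ and $s\in S$, and the following relations, for all $s,t\in S$ and all $j$, $u$, $i$:
\begin{gather}
a_{j,0}=b_{j,0}=1,\tag{R0}\\
a_{j,s}a_{j+1,s}a_{j,s}^{-1}=a_{j+1,s}^2,\qquad b_{j,s}b_{j+1,s}b_{j,s}^{-1}=b_{j+1,s}^3,\tag{R1}\\
w_{k(j)}(a_{j,s},b_{j,t})\;a_{j,s}^{-n_{k(j)}}\,b_{j,t}^{-n_{k(j)}}=1,\tag{R2}\\
w_{k_0}(a_{0,s},b_{0,s})=1,\tag{R3}\\
w_{k(u,j,i)}(a_{j,s},b_{j,s})\;a_{j,us}\,b_{j,us}^{\,i}=1.\tag{R4}
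\end{gather}
For a morphism $f\colon S\to T$, the assignment $a_{j,s}\mapsto a_{j,fs}$, $b_{j,s}\mapsto b_{j,fs}$ takes relations to relations. We obtain a functor $F\colon\A_\Omega\to\groups$, which takes zero morphisms to trivial homomorphisms.

Now eliminate the generators with index $0\in S$, using (R0). Then (R2) holds identically if $s=0$ or $t=0$, and (R1), (R3) and (R4) hold identically if $s=0$. If $s\neq0$ and $us=0$ then (R4) loses its last two factors. For $s\neq0$ let $A_s\cong H_2$ and $B_s\cong H_3$ be the groups on the generators $a_{j,s}$ and $b_{j,s}$, respectively, defined by (R1). Then $FS$ is the quotient of
$$L=\Ast_{s\neq0}(A_s*B_s)$$
by the set $R$ of the remaining relators (R2)--(R4). Each $r\in R$ consists of a {\em body} $w_k(a_{j,s},b_{j,t})$, followed by a {\em tail} which is empty or has two syllables. The number $k$ determines $j$ and the type of the relator, and the body determines $r$.

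\begin{lemma}\label{lemma-matching}
Let $x\in A_s$ and $y\in B_t$ be nontrivial. Let $W$ consist of a body $w_k(x,y)$ and a tail, which is either empty or a syllable from some $A_{s'}$ followed by a syllable from some $B_{t'}$. Suppose that a word of $17$ syllables can be read both along the cyclic word $W$ and along $r^{\varepsilon}$, where $r\in R$ and $\varepsilon=\pm1$. Then $\varepsilon=1$, and the body of $r$ is $w_k(a_{j,s},b_{j,t})$, where $a_{j,s}=x$ and $b_{j,t}=y$. Moreover, some syllable of the word occupies the same position of the body in both readings.
\end{lemma}

\begin{proof}
Delete from the given word the syllables which fall in either tail, and cut it wherever either reading passes from one end of a body to the other. This leaves at least $13$ syllables in at most three segments, each of which lies within both bodies. One segment has at least five syllables, so it contains
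$$x^e\,y^e\,x^{e+1}\,y^{e+1}\qquad\text{with }100k\leq e<100k+99.$$
Let $w_l(a,b)$ be the body of $r$. If $\varepsilon=-1$ then $x^e=a^{-d-1}$ and $x^{e+1}=a^{-d}$ for some $d>0$. Hence $x=a$ and $a^{e+d+1}=1$, which is impossible. So $\varepsilon=1$, and the four syllables are $a^d\,b^d\,a^{d+1}\,b^{d+1}$ for some $d$. It follows that $x=a$ and $y=b$, and then $d=e$. Therefore $l=k$ and the positions agree.
\end{proof}

\begin{lemma}\label{lemma-conditions}
The set $R$ satisfies {\rm C1--C3}.
\end{lemma}

\begin{proof}
The syllables of a relator lie alternately in factors $A_s$ and $B_t$, and there are $200$ or $202$ of them. This gives C1. Given two readings of a word of $17$ syllables, we may assume, inverting the word if necessary, that the first has positive sign. Lemma \ref{lemma-matching}, with the first relator as $W$, shows that the signs and the bodies agree. Hence so do the relators, and then the positions. This gives C2.

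Two syllables of a relator which lie in the same factor are powers of one generator. All exponents are positive except $-n_{k(j)}$ in (R2), and $n_{k(j)}$ exceeds every positive exponent of that relator. So no two syllables are mutually inverse, which gives C3.
\end{proof}

\section{Properties of the functor $F$}

The results of Section \ref{section-sc} apply to $FS$. In particular $FS$ is $2$-dimensional and torsion-free, and we may regard $A_s$ and $B_s$ as its subgroups. By Lemmas \ref{lemma-free}(b) and \ref{lemma-higman}(a), each of these subgroups has trivial centralizer in $FS$.

\begin{lemma}\label{lemma-recognition}
If a word $W$ as in Lemma \ref{lemma-matching} is trivial in $FS$, then $R$ contains a relator with body $w_k(a_{j,s},b_{j,t})$, and $x=a_{j,s}$, $y=b_{j,t}$.
\end{lemma}

\begin{proof}
Combine Lemmas \ref{lemma-greendlinger} and \ref{lemma-matching}.
\end{proof}

\begin{lemma}\label{lemma-factors}
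Let $m\in\{2,3\}$ and let $\psi\colon H_m\to FT$ be nontrivial. Then $\psi(x_j)\neq1$ for all $j$. The image of $\psi$ is conjugate into exactly one of the factors, which is some $A_t$ if $m=2$ and some $B_t$ if $m=3$.
\end{lemma}

\begin{proof}
If $\psi(x_j)=1$ then $\psi(x_{j+1})^{m-1}=1$, so $\psi(x_{j+1})=1$. Going around the cycle, we would find that $\psi$ is trivial. Thus all $\psi(x_j)$ are nontrivial.

By Lemma \ref{lemma-parabolic} we may conjugate $\psi$ so that $\psi(x_3)$ lies in a factor $M$. If $\psi(x_{j+1})\in M$ then $\psi(x_j)$ conjugates this nontrivial element into $M$, so $\psi(x_j)\in M$ by Lemma \ref{lemma-free}(b). Hence $\psi(H_m)\subseteq M$, and the same lemma shows that $M$ is unique. The element $\psi(x_1)$ is conjugate in $M$ to its $m$-th power. Lemma \ref{lemma-higman}(b) excludes $M\cong H_3$ when $m=2$, and $M\cong H_2$ when $m=3$.
\end{proof}

\begin{lemma}\label{lemma-normal-form}
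For every nontrivial homomorphism $\varphi\colon FS\to FT$ there exist a unique $c\in FT$ and a unique base point preserving function $f\colon S\to T$ such that
$$\varphi(a_{j,s})=c\,a_{j,fs}\,c^{-1}\quad\text{and}\quad\varphi(b_{j,s})=c\,b_{j,fs}\,c^{-1}$$
for all $j$ and $s$.
\end{lemma}

\begin{proof}
If $\varphi(A_s)=1$ then (R3) gives $\varphi(b_{0,s})^{n_{k_0}}=1$, so $\varphi(B_s)=1$ by Lemma \ref{lemma-factors}. The converse holds for the same reason. Let $S'$ be the nonempty set of those $s\neq0$ for which $\varphi$ is nontrivial on $A_s$ and $B_s$. For $s\in S'$, Lemma \ref{lemma-factors} gives unique $fs$ and $\bar fs$ in $T\setminus\{0\}$ such that $\varphi(A_s)$ is conjugate into $A_{fs}$ and $\varphi(B_s)$ is conjugate into $B_{\bar fs}$.

Let $s,t\in S'$, and write $\varphi(A_s)\subseteq gA_{fs}g^{-1}$ and $\varphi(B_t)\subseteq hB_{\bar ft}h^{-1}$. The image of (R2) is an alternating product of nontrivial elements of these two conjugates, and it equals $1$. By Lemma \ref{lemma-free}(a) we have $g^{-1}h=\alpha\beta$ with $\alpha\in A_{fs}$ and $\beta\in B_{\bar ft}$. Put $c=g\alpha=h\beta^{-1}$. For each $j$ the elements
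$$x=c^{-1}\varphi(a_{j,s})c\in A_{fs},\qquad y=c^{-1}\varphi(b_{j,t})c\in B_{\bar ft}$$
are nontrivial and satisfy $w_{k(j)}(x,y)\,x^{-n_{k(j)}}y^{-n_{k(j)}}=1$. Since $k(j)$ determines $j$, Lemma \ref{lemma-recognition} gives $x=a_{j,fs}$ and $y=b_{j,\bar ft}$.

The centralizer of $A_{fs}$ is trivial, so $c$ is determined by $\varphi|_{A_s}$ and does not depend on $t$. In the same way it does not depend on $s$. Thus one element $c$ serves for all $s,t\in S'$, and it is unique.

For $s\in S'$, relation (R3) now gives $w_{k_0}(a_{0,fs},b_{0,\bar fs})=1$. By Lemma \ref{lemma-recognition} this word is the body of a relator of type (R3), so $fs=\bar fs$. For $s\notin S'$ we put $fs=0$, which is the only possible value.
\end{proof}

\begin{theorem}\label{theorem-main}
Let $\Omega$ be finite or countable, and let $S$ and $T$ be $\Omega$-algebras. Every nontrivial homomorphism $FS\to FT$ has the form $z\mapsto c\,Ff(z)\,c^{-1}$ for a unique $c\in FT$ and a unique nonzero morphism $f\colon S\to T$, and all homomorphisms of this form are nontrivial. Consequently
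$$\Hom_{\A_\Omega}(S,T)\longrightarrow\Rep(FS,FT)$$
is a bijection, and $F$ is a full embedding of $\A_\Omega$ into $\rep$ whose values are $2$-dimensional groups.
\end{theorem}

\begin{proof}
Let $\varphi$ be nontrivial, and let $c$ and $f$ be as in Lemma \ref{lemma-normal-form}. Fix $s\in S$ and $u\in\Omega$, and let $k=k(u,0,1)$. The image of (R4) for $s$, and relation (R4) for $fs$, give
$$a_{0,f(us)}\,b_{0,f(us)}=w_k(a_{0,fs},b_{0,fs})^{-1}=a_{0,u(fs)}\,b_{0,u(fs)}$$
in $FT$. The outer terms have at most two syllables each, so by Lemma \ref{lemma-greendlinger} they are equal in the free product. Hence $f(us)=u(fs)$, including the case where one of these is $0$. So $f$ is a morphism. Conversely, if $fs\neq0$ for some $s$ then $Ff(a_{0,s})\neq1$. Finally, the zero morphism corresponds to the trivial homomorphism.
\end{proof}

\begin{proposition}\label{proposition-size}
The cardinality of $FS$ is at most $|S|+\aleph_0$. If $S$ is a finitely generated $\Omega$-algebra then $FS$ is finitely generated. If $S$ and $\Omega$ are finite then $FS$ is the fundamental group of a finite aspherical $2$-complex.
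\end{proposition}

\begin{proof}
The first claim is clear, and the last follows from Lemma \ref{lemma-aspherical}. By (R4), the subgroup generated by $A_s$ and $B_s$ contains $a_{j,us}b_{j,us}$ and $a_{j,us}b_{j,us}^2$, hence also $a_{j,us}$ and $b_{j,us}$. So $FS$ is generated by the $A_s$ and $B_s$ with $s$ in a generating set of $S$.
\end{proof}

\begin{remark}\label{remark-graphs}
Let $X$ be a graph, or a directed multigraph as in \cite{przezdziecki}. Put $S_X=X^\bullet\sqcup\{0,\infty\}$, with four operations. The operations $\iota$ and $\tau$ act as usual on edges and vanish elsewhere. The third operation fixes the vertices and vanishes elsewhere. The fourth sends every nonzero element to $\infty$. A morphism $S_X\to S_Y$ which kills $\infty$ is zero. Any other morphism kills only $0$, so it preserves vertices and edges and comes from a map $X\to Y$. Theorem \ref{theorem-main} therefore gives
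$$\Rep(FS_X,FS_Y)\cong\Hom(X,Y)\sqcup\{0\},$$
which is \cite[Theorem 5.13]{przezdziecki}, with $2$-dimensional groups.
\end{remark}

\section{Categories with zero morphisms}

In this section we reduce other categories with zero morphisms to $\A_\Omega$. The first and the third lemma are pointed versions of classical constructions, for which see \cite{pt}.

\begin{lemma}\label{lemma-small}
Let $\C$ be a small category with zero morphisms, and let $\Omega$ be its set of morphisms. There is a full embedding $X\mapsto S_X$ of $\C$ into $\A_\Omega$ such that each $S_X$ is generated by one element and $|S_X|\leq|\Omega|$.
\end{lemma}

\begin{proof}
Let $S_X$ be the set of all morphisms with target $X$, with the zero morphisms identified to the base point. Let $u\in\Omega$ act by $h\mapsto h\circ u$ when this composition is defined, and by $h\mapsto0$ otherwise. Morphisms of $\C$ act by composition on the left. The algebra $S_X$ is generated by $\id_X$. If $f\colon S_X\to S_Y$ is a morphism, then $f(\id_X)$ is fixed by the operation $\id_X$, so it represents a unique element of $\Hom(X,Y)$. We have $f(h)=f(\id_X)\circ h$ for all $h$.
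\end{proof}

\begin{lemma}\label{lemma-graphs}
A full subcategory $\C$ of $\g$ which has zero morphisms embeds fully into $\A_\Omega$ for some set $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\C$ contains a nonempty graph $X_0$. The zero endomorphism of $X_0$ is idempotent, so its image $B$ is a retract of $X_0$. For $X$ in $\C$, the zero morphisms $X_0\to X$ and $X\to X_0$ induce maps $i_X\colon B\to X$ and $r_X\colon X\to B$ with $r_Xi_X=\id_B$. Every map of graphs $f\colon X\to Y$ between objects of $\C$ belongs to $\C$, so $fi_X=i_Y$ and $r_Yf=r_X$.

Let $q_X\colon X^\bullet\to S_X$ collapse $i_X(B^\bullet)$ to a base point. We equip $S_X$ with the operations induced by $\iota$ and $\tau$, taken to be zero on vertices. We add one operation $\pi_b$ for each $b\in B^\bullet$, where $\pi_b(q_Xx)=q_Xx$ if $r_Xx=b$, and $\pi_b(q_Xx)=0$ otherwise. Then $X\mapsto S_X$ is a functor. Observe that
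$$(q_X,r_X)\colon X^\bullet\longrightarrow\{(s,b)\in S_X\times B^\bullet\mid\pi_bs=s\}$$
is a bijection.

Let $g\colon S_X\to S_Y$ be a morphism. It commutes with the $\pi_b$, so there is a unique function $f\colon X^\bullet\to Y^\bullet$ with $q_Yf=gq_X$ and $r_Yf=r_X$. The second equation shows that $f$ preserves vertices and edges. For an edge $e$, the vertices $f(\iota e)$ and $\iota f(e)$ have the same images under $q_Y$ and under $r_Y$, so they are equal. The same holds for $\tau$. Thus $f$ is a map of graphs, and it is the only one which induces $g$.
\end{proof}

\begin{lemma}\label{lemma-four}
For every set $\Omega$ there is a full embedding $S\mapsto\widehat S$ of $\A_\Omega$ into the category of algebras with four operations, such that $|\widehat S|\leq|S|+|\Omega|+\aleph_0$.
\end{lemma}

\begin{proof}
Adding operations which act as the identity, we may assume that $\Omega$ is infinite. By \cite{vph} there is a graph $\Gamma$ with vertex set $\Omega$ whose only endomorphism is the identity. Fix $u_0\in\Omega$. Let $\widehat S$ be $S\times\Gamma^\bullet$ with $\{0\}\times\Gamma^\bullet$ collapsed to the base point. For $x\in\Gamma^\bullet$, an edge $e$ and a vertex $u$, put
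\begin{gather*}
\rho(s,x)=(s,u_0),\qquad\sigma(s,u)=(us,u),\\
\iota(s,e)=(s,\iota e),\qquad\tau(s,e)=(s,\tau e),
\end{gather*}
and let $\sigma(s,e)=\iota(s,u)=\tau(s,u)=0$. A morphism $f\colon S\to T$ induces $(s,x)\mapsto(fs,x)$, and this functor is faithful.

Let $g\colon\widehat S\to\widehat T$ be a morphism. Since $g(s,u_0)$ is fixed by $\rho$, it equals $(fs,u_0)$ for a unique $fs\in T$. The operation $\rho$ kills only $0$. Hence $g(s,x)=0$ for all $x$ if $fs=0$, and otherwise $g(s,x)=(fs,\gamma_sx)$ for a function $\gamma_s\colon\Gamma^\bullet\to\Gamma^\bullet$. Among the nonzero elements, $\iota$ kills exactly those whose second coordinate is a vertex. So $\gamma_s$ preserves vertices and edges. It commutes with $\iota$ and $\tau$, and is therefore the identity. Thus $g(s,x)=(fs,x)$ in all cases, and $g\sigma=\sigma g$ gives $f(us)=u(fs)$.
\end{proof}

\begin{theorem}\label{theorem-categories}
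Let $\C$ be a category with zero morphisms which is small, or accessible, or more generally embeds fully into $\g$. Then there is a functor $\C\to\groups$, with $2$-dimensional values, which induces a full embedding of $\C$ into $\rep$.

If $\C$ has countably many morphisms, the values may be chosen finitely generated. If $\C$ has finitely many morphisms, they may be chosen to be fundamental groups of finite aspherical $2$-complexes.
\end{theorem}

\begin{proof}
Every accessible category embeds fully into $\g$ \cite[Theorem 2.65]{ar}. Apply Lemma \ref{lemma-small} or \ref{lemma-graphs}, then Lemma \ref{lemma-four}, and then Theorem \ref{theorem-main}. If $\C$ has countably many morphisms, we omit Lemma \ref{lemma-four} and use Proposition \ref{proposition-size}.
\end{proof}

\begin{corollary}\label{corollary-monoids}
A monoid $M$ is isomorphic to $\End(G)/\Inn(G)$ for some group $G$ if and only if $M$ has a zero. In that case $G$ may be chosen $2$-dimensional and of cardinality at most $|M|+\aleph_0$. It may be chosen finitely generated if and only if $M$ is countable.
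\end{corollary}

\begin{proof}
Apply Theorem \ref{theorem-categories} to $M$, viewed as a category with one object. The bound on $|G|$ follows from Lemmas \ref{lemma-small} and \ref{lemma-four} and Proposition \ref{proposition-size}. Conversely, the trivial endomorphism is a zero, and a finitely generated group has countably many endomorphisms.
\end{proof}

\section{Full subcategories of $\rep$}

A full subcategory of $\rep$ has zero morphisms. The next lemma gives a second necessary condition. It may well be known; compare the general criterion in \cite{freyd-concreteness}.

\begin{lemma}\label{lemma-concrete}
The category $\rep$ is concretizable.
\end{lemma}

\begin{proof}
Let $U_1G$ be the set of normal subgroups of $G$. A homomorphism $\varphi$ acts by sending $N$ to the normal closure of $\varphi(N)$. Let $U_2G$ be the set of sequences of distinct elements of $G$, indexed by ordinals, up to simultaneous conjugation. Here $\varphi$ acts by mapping a sequence termwise, deleting each term which equals an earlier one, and reindexing. Both $U_1$ and $U_2$ are functors on $\rep$.

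Suppose that $\varphi,\psi\colon G\to H$ have the same image under $U_1\sqcup U_2$. Evaluating $U_1$ on their kernels shows that the kernels coincide. Now evaluate $U_2$ on an enumeration of $G$. For both homomorphisms, the surviving terms are the images of the first elements of the cosets of the common kernel. So there is an $h\in H$ such that $\varphi(g)=h\psi(g)h^{-1}$ for one $g$ in each coset, and hence for all $g\in G$. Thus $U_1\sqcup U_2$ is faithful.
\end{proof}

Let $\sets_*$ be the category of pointed sets. Its opposite category has zero morphisms, and it is concretizable by means of the power set functor.

\begin{lemma}\label{lemma-measurable}
If there are arbitrarily large measurable cardinals, then $\sets_*^{op}$ has no full embedding into $Ho$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is such an embedding. We take its values to be Kan complexes, so that morphisms are represented by simplicial maps. Let $I=\{*,1\}$ and $Y=\Phi I$. Choose a measurable cardinal $\kappa$ greater than the number of simplices of $Y$, and a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Then there are fewer than $\kappa$ simplicial maps $Y\to Y$.

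Let $\kappa_+=\kappa\sqcup\{*\}$ and $X=\Phi\kappa_+$. For $\alpha<\kappa$ let $e_\alpha\colon I\to\kappa_+$ send $1$ to $\alpha$, and let $p_\alpha\colon X\to Y$ represent $\Phi e_\alpha$. For each simplex $x$ of $X$ there is a unique simplex $p(x)$ of $Y$ which equals $p_\alpha(x)$ for almost all $\alpha$. This defines a simplicial map $p\colon X\to Y$. Since $\Phi$ is full, $p$ represents $\Phi e$ for some $e\colon I\to\kappa_+$.

Let $h\colon\kappa_+\to I$ send $*$ and $e(1)$ to $*$, and all other elements to $1$. Then $he=0$, while $he_\alpha=\id_I$ for almost all $\alpha$. Let $q\colon Y\to X$ represent $\Phi h$. By $\kappa$-completeness, the simplicial maps $p_\alpha q$ are equal to one and the same map for almost all $\alpha$, and this map is $pq$. Hence $\Phi(0)=\Phi(he)=\Phi(\id_I)$, so $\Phi$ is not faithful.
\end{proof}

\begin{theorem}\label{theorem-classification}
The following conditions are equivalent.
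\begin{itemize}
\item[(a)] The measurable cardinals are bounded above.
\item[(b)] Every concretizable category with zero morphisms has a full embedding into $\rep$ with $2$-dimensional values.
\item[(c)] A category embeds fully into $\rep$ if and only if it is concretizable and has zero morphisms.
\item[(d)] Every concretizable category with zero morphisms embeds fully into $Ho$.
\end{itemize}
\end{theorem}

\begin{proof}
The theorem of Hedrl\'in and Ku\v cera says that under (a) every concretizable category embeds fully into $\g$ \cite[Chapter III, Corollary 4.5]{pt}. Together with Theorem \ref{theorem-categories} this gives (b). By Lemma \ref{lemma-concrete}, (b) implies (c). Since $\rep$ embeds fully into $Ho$, (c) implies (d). By Lemma \ref{lemma-measurable}, (d) implies (a).
\end{proof}

Condition (a) holds, for example, in the constructible universe.

\section{Homotopy category}

The free homotopy classes of maps $K(G,1)\to K(H,1)$ form the set $\Rep(G,H)$. The preceding results therefore translate as follows.

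\begin{corollary}\label{corollary-homotopy}
Every category as in Theorem \ref{theorem-categories} is equivalent to a full subcategory of $Ho$ consisting of connected aspherical $2$-complexes. A monoid is the monoid of free homotopy classes of self-maps of a connected CW-complex if and only if it has a zero. The complex may be chosen aspherical and of dimension at most $2$, and it may be chosen finite if the monoid is finite.
\end{corollary}

The dimension cannot be lowered. A connected $1$-complex which is not contractible has infinitely many homotopy classes of self-maps, so it realizes no finite monoid.

Freyd \cite{freyd-homotopy} proved that $Ho$ is not concretizable, so Lemma \ref{lemma-concrete} does not extend to arbitrary spaces. One might hope to embed all categories with zero morphisms by giving up asphericity. Allowing $\pi_2$ is not enough for this.

\begin{proposition}\label{proposition-two-types}
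There is a category with zero morphisms which has no full embedding into the homotopy category of connected CW-complexes with $\pi_n=0$ for $n\geq3$. Consequently it has none into the homotopy category of connected $2$-complexes.
\end{proposition}

\begin{proof}
The objects are $A$, $X_\alpha$ and $Y_\alpha$, where $\alpha$ runs over all ordinals. Besides identities and zeros, the morphisms are
$$a_\alpha\colon X_\alpha\to A,\quad b^i_\alpha\colon A\to Y_\alpha,\quad f^i_\alpha\colon X_\alpha\to Y_\alpha,\quad k^i_\alpha\colon Y_\alpha\to Y_\alpha,$$
for $i=1,2$. Put $b^i_\alpha a_\alpha=f^i_\alpha$, and $k^i_\alpha x=x$ for $x\in\{b^i_\alpha,f^i_\alpha,k^i_\alpha\}$. All other compositions of nonidentity morphisms are zero.

Suppose that there is a full embedding. We use the same letters for its values, and represent morphisms by pointed maps. Zero morphisms go to null-homotopic maps. Since $\pi_1A$ has only a set of subgroups, there are $\alpha\neq\beta$ such that $a_\alpha$ and $a_\beta$ have the same image on $\pi_1$. As $b^i_\alpha a_\beta=0$, both $f^1_\alpha$ and $f^2_\alpha$ are trivial on $\pi_1$. They lift to the universal cover $K(\pi_2Y_\alpha,2)$, and so they define classes $c_1,c_2\in H^2(X_\alpha;\pi_2Y_\alpha)$.

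A map $X_\alpha\to Y_\alpha$ which comes from such a class is null-homotopic if and only if the class is zero. Hence $(k^i_\alpha)_*c_j\neq0$ exactly when $i=j$. It follows that the map $f$ defined by $c_1+c_2$ satisfies $k^1_\alpha f\neq0$ and $k^2_\alpha f\neq0$. None of $0$, $f^1_\alpha$, $f^2_\alpha$ has this property, which contradicts fullness.

The last claim follows because the second Postnikov section is a full embedding on complexes of dimension at most $2$.
\end{proof}

\section{Closing remarks}

Theorem \ref{theorem-classification} settles the embedding problem for groups, and hence for aspherical spaces. For arbitrary spaces we have not been able to answer the following.

{\em Question:} Suppose that the measurable cardinals are bounded above. Does every category with zero morphisms, concretizable or not, embed fully into $Ho$?

Lemma \ref{lemma-measurable} shows that the hypothesis is needed. By Proposition \ref{proposition-two-types}, a positive answer would have to use spaces with nontrivial homotopy groups above dimension $2$.

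\end{document}
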